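\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Oil displacement by slug injection: the exact range of validity of the Jouguet principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the slug injection problem for the one-dimensional two-phase model of chemical flooding. Matveenko and Rastegaev justified the Jouguet condition on the chemical shock front when a certain local expression is negative. They stated an extension to finitely many changes of its sign and conjectured the general case. We make no assumption on this expression and allow every initial water saturation. The problem has exactly one admissible solution, and behind the front it is given by a formula built from the trajectories of one ordinary differential equation. The Jouguet condition holds on a set described by an integral criterion. The local criterion turns out to be wrong already for one change of sign: for a weak polymer the Jouguet regime resumes asymptotically four times farther from the well than it predicts. We also find the exact initial saturation above which this regime is eventually lost.
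\end{abstract}

\section{Introduction}

Chemical flooding of an oil reservoir is commonly modelled by the conservation laws
\begin{equation}\label{eq:system}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0
\end{cases}
\end{equation}
in the quadrant $x,t>0$. The unknowns are the water saturation $s$ and the concentration $c$ of the chemical. The fractional flow $f$ and the adsorption $a$ are given. The injection of a slug corresponds to the data
\begin{equation}\label{eq:data}
s(x,0)=s_{init}\in[0,1],\quad c(x,0)=0,\quad s(0,t)=1,\quad
c(0,t)=\begin{cases}1,&t\leq t_{inj},\\0,&t>t_{inj}.\end{cases}
\end{equation}
Any other injected concentration reduces to $1$ after rescaling $c$ and $a$.

The mathematical study of slugs goes back at least to \cite{Bed}, and the Riemann problem for \eqref{eq:system} was solved in \cite{JW}. In the Lagrange coordinates of \cite{PBS} the concentration can be found first. It consists of a rarefaction cone and a shock, the chemical front. The saturation is then found along characteristics, but those that come from the data usually miss a part of the cone. The Jouguet principle supplies the missing ones by letting them leave the front tangentially. Uniqueness of piecewise smooth solutions whose shocks have viscous profiles (W-solutions) was proved in \cite{MR24} and extended to more general flow functions in \cite{PR}. Existence and uniqueness of vanishing viscosity limits for triangular systems with a Lipschitz flux were obtained in \cite{BGS}, by comparison for an associated Hamilton--Jacobi equation.

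The closest work is that of Matveenko and Rastegaev \cite{MR25}, carried out for $s_{init}=0$. They introduced a function $\Lambda$ on the front (see \eqref{eq:Lambda}) such that a Jouguet characteristic enters the cone where $\Lambda<0$; this is their condition ($\F$5). They showed that the characteristics fill the cone without intersections if $\Lambda<0$ everywhere \cite[Theorem~2]{MR25}. For one or finitely many changes of sign they stated the same conclusion, with the Jouguet condition imposed on $\{\Lambda<0\}$ \cite[Theorems~3 and~4]{MR25}. The case of infinitely many changes was left as a conjecture.

We settle the general case. For all $f$ and $a$, the cone is filled without intersections if the Jouguet condition is imposed on a closed set $\J$ given by an integral inequality (Theorem~\ref{thm:cone}). This set cannot be replaced by $\{\Lambda<0\}$. Once characteristics have begun to overtake the front, they keep doing so for some distance after $\Lambda$ has become negative again (Theorem~\ref{thm:local}). Hence \cite[Theorems~3 and~4]{MR25} and the conjecture do not hold as stated, and Theorem~\ref{thm:cone} with Corollary~\ref{cor:smooth} is their corrected form. An alternation of sonic and overdriven stages also appears in the asymptotic theory of detonations in fluctuating media \cite{RW}.

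We then treat every $s_{init}\in[0,1]$. Since the front can change regime infinitely often, we use a class of solutions that contains the W-solutions and does not require piecewise smoothness. In this class the problem has exactly one solution (Theorem~\ref{thm:unique}), and Theorem~\ref{thm:main} gives it explicitly behind the front. The initial saturation does affect the Jouguet principle. There is an explicit $s_*$ such that, provided $f_c(s_*,0)<0$, the principle holds far from the well if and only if $s_{init}\leq s_*$ (Corollary~\ref{cor:far}). Ahead of the front, where \eqref{eq:system} is the Buckley--Leverett equation, we claim neither a closed formula nor piecewise smoothness. We also do not study the convergence of the full dissipative system.

The paper is organized as follows. Sect.~\ref{sec:restr} states the assumptions, and Sect.~\ref{sec:lagr} recalls the Lagrange coordinates and the solution for the concentration. Sect.~\ref{sec:adm} defines admissible solutions and proves existence and uniqueness. Sect.~\ref{sec:cone} constructs the characteristics and determines $\J$. Sect.~\ref{sec:global} identifies the admissible solution for every $s_{init}$. Sect.~\ref{sec:ex} contains two examples.

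\section{Restrictions on problem parameters}\label{sec:restr}

\subsection{The flow and adsorption functions}
Our standing assumptions are those of \cite{MR25}.
\begin{itemize}
\item[(F1)] $f\in\mathcal C^2([0,1]^2)$, $f(0,c)=0$ and $f(1,c)=1$.
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s=0$ for $s=0,1$.
\item[(F3)] For each $c$ there is $s^I(c)\in(0,1)$ with $f_{ss}>0$ on $(0,s^I(c))$ and $f_{ss}<0$ on $(s^I(c),1)$.
\item[(F4)] $f_c<0$ on $(0,1)^2$.
\item[(A)] $a\in\mathcal C^2([0,1])$, $a(0)=0$, and $a'>0$, $a''<0$ on $[0,1]$.
\end{itemize}
We put $f=0$ for $s<0$ and $f=1$ for $s>1$. We also write
\[
\sigma(c)=\frac{a(c)}{c},\qquad \sigma(0)=a'(0),\qquad b(c)=\sigma(c)-a'(c).
\]
The function $\sigma$ is $\mathcal C^1$ and decreasing, and $b(c)>0$ for $c>0$.

\subsection{Tangents to the flow function}
For $s>0$ and $m\geq0$ let
\[
G(s,c,m)=\frac{s+m}{f(s,c)},\qquad L(c,m)=\min_{s>0}G(s,c,m),
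\]
and for $0<s<1$ let $\mu(s,c)=f/f_s-s$.

\begin{lemma}\label{lem:G}
There is $\hat s(c,m)\in(s^I(c),1)$ such that $G(\cdot,c,m)$ strictly decreases on $(0,\hat s]$ and strictly increases on $[\hat s,\infty)$. The function $\hat s$ is $\mathcal C^1$, satisfies $\mu(\hat s,c)=m$, and strictly increases to $1$ as $m\to\infty$. The function $L$ is $\mathcal C^1$ and strictly increasing in $c$.
\end{lemma}
\begin{proof}
The sign of $G_s$ is that of $f-(s+m)f_s$. This expression equals $0$ at $s=0$ and $1$ for $s\geq1$, and its derivative is $-(s+m)f_{ss}$. So it has one positive zero, which lies in $(s^I,1)$. On that interval $\mu_s=-ff_{ss}/f_s^2>0$, and $\mu\to\infty$ as $s\to1$. The rest follows from the implicit function theorem and (F4).
\end{proof}

We define the \emph{resonant} and the \emph{Jouguet} saturations by
\[
s_R(c)=\hat s(c,a'(c)),\qquad s_J(c)=\hat s(c,\sigma(c)),\qquad s_*=s_R(0)=s_J(0).
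\]
Both are $\mathcal C^1$ on $[0,1]$, and $s_R(c)<s_J(c)$ for $c>0$.

\section{Lagrange coordinates and the solution for $\zeta$}\label{sec:lagr}

The facts in this section are taken from \cite{PBS}, \cite[Sects.~4--6]{MR24} and \cite[Sects.~4--6]{MR25}. The first equation in \eqref{eq:system} has a potential $u(x,t)$ with $du=f\,dt-s\,dx$. Where $s>0$, one may use $\varphi=u(x,t)$ and $x$ as coordinates. With $\U=1/f$, $\zeta=c$ and $\F(\U,\zeta)=-s/f$, the system becomes
\begin{equation}\label{eq:lagr}
\U_x+\F(\U,\zeta)_\varphi=0,\qquad \zeta_x+a(\zeta)_\varphi=0.
\end{equation}
Here $\F_\U=\mu$ and $\F_\zeta=f_c/(ff_s)$. The first equation says that the form $dt=(d\varphi+s\,dx)/f$ is closed.

To describe the entropy solution of the second equation, put
\[
x_\Phi(\zeta)=\frac{t_{inj}}{\zeta b(\zeta)},\qquad x_\Phi(0)=+\infty,\qquad x_A=x_\Phi(1).
\]
Then $x_\Phi'/x_\Phi=a''/b<0$. Let $z(x)=1$ for $x\leq x_A$ and $z(x)=x_\Phi^{-1}(x)$ for $x\geq x_A$. The chemical front is the graph of
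\[
\Phi(x)=\int_0^x\sigma(z(y))\,dy .
\]
This function is convex and $\mathcal C^1$, with $\sigma(1)\leq\Phi'<a'(0)$. The region behind the front,
\[
D=\{(\varphi,x):x\geq0,\ \varphi\geq\Phi(x)\},
\]
is therefore convex. Let $\gamma$ be the inverse of $a'$, extended by $1$ below $a'(1)$ and by $0$ above $a'(0)$. For $x>0$ the solution is
\begin{equation}\label{eq:zeta}
\zeta(\varphi,x)=\gamma\Big(\frac{\varphi-t_{inj}}x\Big)\ \text{ in }D,\qquad \zeta=0\ \text{ outside }D,
\end{equation}
and $\zeta(\Phi(x),x)=z(x)$. Every W-solution of \eqref{eq:system}, \eqref{eq:data} has $c=\zeta(u,x)$ off its jumps.

Let $O=(0,0)$, $T=(t_{inj},0)$ and $A=(\Phi(x_A),x_A)$. The set $D$ consists of the triangle $OTA$, where $\zeta=1$, the upper region $\varphi\geq t_{inj}+a'(0)x$, where $\zeta=0$, and the \emph{cone} between them. In the cone $\varphi=t_{inj}+a'(\zeta)x$, and we use the coordinates $0\leq\zeta\leq1$, $0\leq x\leq x_\Phi(\zeta)$.

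\section{Admissible solutions of the chemical flood system}\label{sec:adm}

\subsection{Admissible potentials}
The potential should solve $u_t=f(-u_x,\zeta(u,x))$. We read this equation in the viscosity sense \cite{CIL}, treating the discontinuity by semicontinuous envelopes as in \cite{Ishii}. The function \eqref{eq:zeta} is upper semicontinuous. Its lower envelope $\underline\zeta$ differs from it only on the front, where $\underline\zeta=0$.

\begin{definition}\label{def:adm}
Let $u$ be Lipschitz on the closed quadrant. For a $\mathcal C^1$ function $\chi$ that touches $u$ locally at an interior point, write $(q,g)=(-\chi_x,\chi_t)$ at that point. We call $u$
\begin{itemize}
\item a \emph{subsolution} if $g\leq f(q,\underline\zeta(u,x))$ whenever $\chi$ touches from above;
\item a \emph{supersolution} if $g\geq f(q,\zeta(u,x))$ whenever $\chi$ touches from below.
\end{itemize}
Suppose $u$ is both, $0\leq-u_x\leq1$, and
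\begin{equation}\label{eq:udata}
u(x,0)=-s_{init}x,\qquad u(0,t)=t.
\end{equation}
Then $u$ is an \emph{admissible potential}, and $(s,c)=(-u_x,\zeta(u,x))$ is an \emph{admissible solution}.
\end{definition}

\subsection{The existence and uniqueness theorem}
Comparison principles for other discontinuous Hamiltonians can be found in \cite{DE,CR}. Ours is proved by comparing with a slightly larger slug.

\begin{lemma}\label{lem:comp}
Let $u$ be a subsolution and $v$ a supersolution. Suppose that on the axes $u$ is at most, and $v$ at least, the data \eqref{eq:udata}. Then $u\leq v$.
\end{lemma}
\begin{proof}
Fix $\kappa>1$ and put $d=(\kappa-1)t_{inj}$. The function $u^\kappa(x,t)=\kappa u(x/\kappa,t/\kappa)$ obeys the same bound on the axes. It is a subsolution with $\underline\zeta$ replaced by $\zeta^\kappa(\varphi,x)=\underline\zeta(\varphi/\kappa,x/\kappa)$. For $\delta>0$ we have
\begin{equation}\label{eq:order}
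\zeta^\kappa(\varphi_1,x_1)\geq\zeta(\varphi_2,x_2)\quad\text{if}\quad
\delta\leq\varphi_1-\varphi_2\leq d-\delta,\quad |x_1-x_2|<\delta/a'(0).
\end{equation}
Indeed, if $c=\zeta(\varphi_2,x_2)>0$, then $\Phi(x_2)\leq\varphi_2\leq t_{inj}+a'(c)x_2$. Therefore
\[
\kappa\Phi(x_1/\kappa)\leq\Phi(x_1)<\varphi_1<\kappa t_{inj}+a'(c)x_1,
\]
which gives \eqref{eq:order}.

Suppose that $u^\kappa>v$ somewhere. The supremum of $(u^\kappa-v)^+$ over $x\geq0$, $t\leq t_1$ is a Lipschitz function of $t_1$ that vanishes at $0$. Choose $t_1$ so that it equals $2\delta$, where $0<4\delta\leq d$. For $x,y,r\geq0$ and $0\leq t<t_1$ consider
\[
u^\kappa(x,t)-v(y,r)-\frac{(x-y)^2+(t-r)^2}{2\varepsilon}-\eta x-\frac{\eta}{t_1-t}.
\]
For a small fixed $\eta>0$ its maximum is attained and is at least $\delta$. At a maximum point $|x-y|+|t-r|\to0$ as $\varepsilon\to0$. So for small $\varepsilon$ both points are interior, and $\delta\leq u^\kappa(x,t)-v(y,r)\leq3\delta$. With $q=(y-x)/\varepsilon$, the two viscosity inequalities give
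\[
\frac{\eta}{(t_1-t)^2}\leq f\big(q-\eta,\zeta^\kappa(u^\kappa(x,t),x)\big)-f\big(q,\zeta(v(y,r),y)\big).
\]
The right side is nonpositive by \eqref{eq:order}, (F2) and (F4), a contradiction. Thus $u^\kappa\leq v$, and we let $\kappa\to1$.
\end{proof}

\begin{theorem}\label{thm:unique}
For every $s_{init}\in[0,1]$ there is exactly one admissible solution. It is a weak solution of \eqref{eq:system}, \eqref{eq:data}.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:comp}. For existence, extend $\zeta$ by zero to $x\leq0$, let $\zeta^\varepsilon$ be its mollification, and solve on the whole line
\[
u^\varepsilon_t=f\big(-u^\varepsilon_x,\zeta^\varepsilon(u^\varepsilon,x)\big)+\varepsilon u^\varepsilon_{xx},\qquad u^\varepsilon(x,0)=\max(-x,-s_{init}x).
\]
This is a semilinear heat equation with a bounded Lipschitz nonlinearity, so it has a global solution. The function $-u^\varepsilon_x$ solves $s_t+f(s,c^\varepsilon)_x=\varepsilon s_{xx}$ with the coefficient $c^\varepsilon=\zeta^\varepsilon(u^\varepsilon,x)$, and so do the constants $0$ and $1$. Hence $0\leq-u_x^\varepsilon\leq1$. Since $0\leq f\leq1$, Duhamel's formula gives
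\[
-C\sqrt{\varepsilon h}\leq u^\varepsilon(x,t+h)-u^\varepsilon(x,t)\leq h+C\sqrt{\varepsilon h}.
\]
A subsequence therefore converges locally uniformly to a function $u$ with $-u_x,u_t\in[0,1]$. Comparison with the exact solution $t-x$ gives $u\geq t-x$, so \eqref{eq:udata} holds. Along any sequence of points tending to $(\varphi,x)$ with $x>0$, the limit values of $\zeta^\varepsilon$ lie between $\underline\zeta(\varphi,x)$ and $\zeta(\varphi,x)$. The usual passage to the limit at a strict extremum \cite[Sect.~6]{CIL} now shows that $u$ is admissible.

The set $\{u=\Phi(x)\}$ is null, because $u-\Phi(x)$ strictly decreases in $x$. So $u_t=f(s,c)$ almost everywhere. By \eqref{eq:lagr} there is a Lipschitz function $\Psi$ with $d\Psi=\zeta\,d\varphi-a(\zeta)\,dx$ that vanishes outside $D$. It is $\mathcal C^1$ off the front for $x>0$. Then $\psi=\Psi(u,x)$ satisfies
\[
d\psi=cf\,dt-(cs+a(c))\,dx,\qquad \psi(x,0)=0,\qquad\psi(0,t)=\min(t,t_{inj}).
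\]
The relations for $u$ and $\psi$ are the integrated form of \eqref{eq:system}, \eqref{eq:data}.
\end{proof}

\subsection{Relation to W-solutions}
A W-solution \cite[Definition~1]{MR25} is a piecewise $\mathcal C^1$ solution with a local integral bound on $c_x$. Its jumps lie on a locally finite family of $\mathcal C^1$ curves, which we understand to meet or end at a locally finite set of points. Each jump must have a travelling wave profile $(\mathbf s,\mathbf c)$ for \eqref{eq:system} with the right sides $\varepsilon s_{xx}$ and $\varepsilon(cs_x)_x+\varepsilon c_{xx}$.

Let $(s^-,c^-)$ and $(s^+,c^+)$ be the left and right states of a Rankine--Hugoniot jump, and let $\ell$ be the line through the points $(s^\pm,f(s^\pm,c^\pm))$. We use the following facts from \cite[Sect.~3]{MR25}. A profile satisfies $\mathbf s'=f(\mathbf s,\mathbf c)-\ell(\mathbf s)$, and $\mathbf c$ solves a scalar autonomous equation, so it is monotone. If $c^-=c^+$, a profile exists exactly under Oleinik's chord condition. If $c^->c^+$ and $s^->0$, a profile exists except in one case: $\ell$ meets each of the graphs of $f(\cdot,c^\pm)$ twice, $s^-$ is the right intersection and $s^+$ is the left one.

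\begin{proposition}
Every W-solution of \eqref{eq:system}, \eqref{eq:data} is admissible. Conversely, if the admissible solution is piecewise $\mathcal C^1$ in the above sense, it is a W-solution.
\end{proposition}
\begin{proof}
Off the jumps the potential of a W-solution is $\mathcal C^1$ and solves the equation classically. At a regular point of a jump, a function can touch it from below only if $s^->s^+$, and then $s^+\leq q\leq s^-$ and $g=\ell(q)$. The profile passes through each $q\in(s^+,s^-)$ with $\mathbf s'\leq0$. At such a place $\ell(q)\geq f(q,\mathbf c)\geq f(q,\zeta(u,x))$, and the endpoints follow by continuity. Touching from above is symmetric. At a point $(x_0,t_0)$ where curves meet or end, we make the contact strict and replace $\chi$ by $\chi\pm\eta/(t_0-t)$. This moves the contact to $t<t_0$, and the inequality survives as $\eta\to0$.

Conversely, $c=\zeta(u,x)$ is locally Lipschitz up to the front on each side, which gives the bound on $c_x$. At a jump every pair $(q,\ell(q))$ with $q$ between $s^-$ and $s^+$ comes from a touching function. If $c$ is continuous there, Definition~\ref{def:adm} yields Oleinik's condition. On the front $c^-=z(x)>0=c^+$, and $s^->0$ by Theorem~\ref{thm:main} below. In the exceptional case we would have $s^->s^+$ and $\ell(q)<f(q,c^-)$ for some $q\in(s^+,s^-)$, which a supersolution does not allow.
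\end{proof}

\section{Characteristics in the cone and the Jouguet condition}\label{sec:cone}

\subsection{The characteristic system}
As observed in \cite[Sect.~7.2]{MR25}, the characteristic system of \eqref{eq:lagr} in the cone splits when $\zeta$ is the parameter. In terms of $s$ and $x$ it reads
\begin{align}
\frac{ds}{d\zeta}&=R(\zeta,s):=\frac{(s+a')f_c}{f-(s+a')f_s},\label{eq:traj}\\
\frac{dx}{d\zeta}&=a''(\zeta)k(\zeta,s)\,x,\qquad k:=\frac{f_s}{f-(s+a')f_s}=\frac1{\mu-a'}.\label{eq:char}
\end{align}
We consider it in $\mathcal R=\{(\zeta,s):0\leq\zeta\leq1,\ s_R(\zeta)<s\leq1\}$. There $R$ and $k$ are $\mathcal C^1$, $R\leq0$, and $R=k=0$ for $s=1$. Moreover $k_s<0$ for $s<1$. The \emph{Jouguet condition} asks the characteristic to be tangent to the front. It takes the equivalent forms $\mu=\sigma$, $k=1/b$ and $s=s_J$.

Solutions of \eqref{eq:traj} are called \emph{trajectories}. For $(\zeta,s)\in\mathcal R$ let $s(r)$, $r\in I\subset[\zeta,1]$, be the trajectory starting there, continued to the right as far as possible. Increasing $r$ means going back towards the well. Either $I=[\zeta,1]$, or $I=[\zeta,r^*)$ and $s(r)\to s_R(r^*)$ as $r\to r^*$.

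\begin{lemma}\label{lem:end}
{\rm(a)} Let $f_c(s_R(r^*),r^*)<0$, which is automatic for $0<r^*<1$. A trajectory that starts close enough to $(r^*,s_R(r^*))$, and not above $s_J$, lies below $s_J$ on the rest of $I$.

{\rm(b)} If $I\neq[\zeta,1]$, there is $r_1\in I$, $r_1>\zeta$, such that every trajectory starting near $(\zeta,s)$ exists up to $r_1$ and lies below $s_J$ from $r_1$ on.
\end{lemma}
\begin{proof}
(a) We have $R\to-\infty$ at the given point. So in a neighbourhood of it both $s(r)-s_R(r)$ and $s(r)-s_J(r)$ decrease at rate at least $1$. A trajectory that starts close enough ends before it can leave this neighbourhood.

(b) If $r^*<1$, use (a) and continuous dependence on the initial point. If $r^*=1$, choose $r_1$ with $s(r_1)<\min_{[r_1,1]}s_J$ and recall that trajectories do not increase.
\end{proof}

\subsection{The position of a given saturation}
We construct the flow produced by a source at the point $P_y=(\Phi(y),y)$ of the front, $y\geq0$. The problem with $s_{init}=0$ corresponds to $y=0$. The other sources are needed in Sect.~\ref{sec:global}.

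Let $(\zeta,s)\in\mathcal R$ and $x_\Phi(\zeta)>y$. Put
\[
E(r)=\exp\int_\zeta^r|a''(\rho)|\,k(\rho,s(\rho))\,d\rho,
\]
so that the characteristic with state $s$ at $(\zeta,x)$ is $r\mapsto x/E(r)$. Introduce the \emph{candidates}
\begin{align*}
Z(r)&=x_\Phi(r)E(r)&&\text{for } r\in I,\ r\leq z(y),\\
Z_{end}&=\big(y+b(1)(x_A-y)k(1,s(1))\big)E(1)&&\text{if } y<x_A\text{ and }1\in I.
\end{align*}
The characteristic is on the front at $r$ if $x=Z(r)$. It matches the fan centred at $P_y$ on the segment $TA$ if $x=Z_{end}$. We order the candidates by $r$, with $Z_{end}$ last, and define
\begin{equation}\label{eq:X}
X_y(\zeta,s)=\min\Big\{\inf_r Z(r),\ Z_{end}\Big\},
\end{equation}
omitting $Z_{end}$ when it is not defined. Along a trajectory, \eqref{eq:X} is Skorokhod's formula \cite{Sk} for the path $\ln x$ reflected at the barrier $\ln x_\Phi$.

We have $Z'/Z=|a''|(k-1/b)$ and $Z_{end}-Z(1)=(x_A-y)(b(1)k-1)E(1)$. Therefore
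\begin{equation}\label{eq:signs}
\operatorname{sgn}Z'(r)=\operatorname{sgn}\big(s_J(r)-s(r)\big),\qquad
\operatorname{sgn}\big(Z_{end}-Z(1)\big)=\operatorname{sgn}\big(s_J(1)-s(1)\big).
\end{equation}

\begin{lemma}\label{lem:X}
The function $X_y(\zeta,s)$ has the following properties.
\begin{enumerate}
\item It is finite and continuous in $(y,\zeta,s)$, and some candidate attains it.
\item It is nonincreasing in $s$, strictly so where $X_y<x_\Phi(\zeta)$. Also $X_y(\zeta,1)=y$.
\item If $\zeta>0$, then $X_y(\zeta,s)=x_\Phi(\zeta)$ for $s$ close to $s_R(\zeta)$. Also $X_y(0,s)\to\infty$ as $s\downarrow s_*$.
\item Let $X_y(\zeta_0,s_0)=x_\Phi(\zeta_0)$. Then $s_0\leq s_J(\zeta_0)$. For each $s\in(s_R(\zeta_0),s_0)$ we have $X_y(\zeta,s)=x_\Phi(\zeta)$ for all $\zeta$ near $\zeta_0$.
\item Along a trajectory, $X_y$ solves \eqref{eq:char} wherever $X_y<x_\Phi$.
\end{enumerate}
\end{lemma}
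\begin{proof}
1. If $I=[\zeta,1]$, nearby trajectories also exist up to $1$. Otherwise Lemma~\ref{lem:end}(b) and \eqref{eq:signs} allow us to drop the candidates beyond $r_1$ for all nearby data. In both cases $X_y$ is locally the minimum of a continuous family over a compact range that varies continuously. At $y=x_A$ we use that $Z_{end}\to Z(1)$.

2. Trajectories are ordered, and a higher one exists at least as long as a lower one. Since $k$ strictly decreases in $s$, so does every candidate other than $Z(\zeta)=x_\Phi(\zeta)$. For $s=1$ we have $k=0$ and $E=1$.

3. For $0<\zeta<1$ use Lemma~\ref{lem:end}(a) and \eqref{eq:signs}; for $\zeta=1$ use \eqref{eq:signs} alone. Let $\zeta=0$. The function $1/k=\mu-a'$ is Lipschitz for $s$ near $s_*$ and vanishes at $(0,s_*)$. As $s(r)\leq s$, we get
\[
k(r,s(r))\geq k(r,s)\geq\frac1{C(s-s_*+r)}.
\]
For fixed $\rho>0$, all candidates beyond $\rho$ thus tend to infinity uniformly as $s\downarrow s_*$. The others are at least $x_\Phi(\rho)$, which is arbitrarily large for small $\rho$.

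4. The first candidate is minimal, so \eqref{eq:signs} gives $s_0\leq s_J(\zeta_0)$. Hence $s<s_J(\zeta_0)$, and there is $\delta>0$ such that $Z$ increases for $r\leq\zeta_0+\delta$ whenever $\zeta$ is near $\zeta_0$. For $\zeta=\zeta_0$ the remaining candidates are strictly larger than $x_\Phi(\zeta_0)$, by the proof of part~2. By the compactness in part~1, the strict inequality persists for nearby $\zeta$.

5. Moving the initial point along the trajectory multiplies all candidates by a common factor that solves \eqref{eq:char}. The candidates gained or lost in a small move are close to $x_\Phi(\zeta)$, so they are not minimal.
\end{proof}

\subsection{The flow behind the front}
Define $s^y$ on $D$ as follows. For $x\leq y$ put $s^y=1$. For $x>y$ put
\begin{equation}\label{eq:sy}
\begin{aligned}
&s^y=\hat s\Big(1,\frac{\varphi-\Phi(y)}{x-y}\Big)&&\text{in the triangle},\\
&s^y=\max\{s:X_y(\zeta,s)\geq x\}&&\text{in the cone},\\
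&X_y(0,s^y)+h\,k(0,s^y)=x&&\text{in the upper region},
\end{aligned}
\end{equation}
where $h=\varphi-t_{inj}-a'(0)x\geq0$. By Lemma~\ref{lem:X} these rules determine $s^y$. In the cone $X_y(\zeta,s^y)=x$, and off the front $s^y$ is the only root of this equation.

\begin{proposition}\label{prop:S}
The function $s^y$ is continuous on $D\setminus\{P_y\}$, and $s_R(\zeta)<s^y\leq1$. On the front $s^y\leq s_J(z(x))$ for $x>y$. There is a function $S_y$ on $D$, of class $\mathcal C^1$ away from $P_y$, with
\begin{equation}\label{eq:dS}
dS_y=\frac{d\varphi+s^y\,dx}{f(s^y,\zeta)},\qquad S_y(P_y)=0.
\end{equation}
It is Lipschitz uniformly in $y$ and depends continuously on $y$.
\end{proposition}
\begin{proof}
The bounds follow from Lemma~\ref{lem:X}. Off the front, $s^y$ is the root of a strictly monotone continuous function, so it is continuous in each region, also with respect to $y$. On the curved part of the front it is upper semicontinuous by part~1 of that lemma and lower semicontinuous by part~4. The rules \eqref{eq:sy} agree for $h=0$ and give $1$ as $x\downarrow y$. They also agree on $TA$, where the first two both read $x=y+b(1)(x_A-y)k(1,s^y)$.

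We show that the form in \eqref{eq:dS} is closed. For $x<y$ it is $d(\varphi+x)$. In the triangle it is the differential of $(x-y)L\big(1,\frac{\varphi-\Phi(y)}{x-y}\big)$.

Take an interior point $(\zeta_0,x_0)$ of the cone with $x_0>y$. Label the trajectories by their value $\lambda$ at $\zeta_0$, with $\lambda$ near $s^y(\zeta_0,x_0)$. Regard $X_y$, $\U=1/f$ and $\theta=(s+a')/f$ as functions of $(\zeta,\lambda)$. Differentiation with \eqref{eq:traj} gives
\[
\theta_\zeta=a''\U,\qquad \U_\lambda=-k\theta_\lambda,\qquad\theta_\lambda>0.
\]
Hence $(\theta_\lambda)_\zeta=-a''k\theta_\lambda$. By part~5 of Lemma~\ref{lem:X}, the product $X_y\theta_\lambda$ does not depend on $\zeta$; denote it by $-C'(\lambda)$. The function $\lambda\mapsto x\theta+C(\lambda)$ has derivative $(x-X_y)\theta_\lambda$. Its only minimizer is therefore the label of $s^y(\zeta,x)$. A minimum with a unique minimizer is $\mathcal C^1$ in the parameters, and here its differential is
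\[
\theta\,dx+xa''\U\,d\zeta=(d\varphi+s^y\,dx)/f .
\]
In the upper region the same argument applies to $x\theta+h\U+C(\lambda)$ with $\zeta=0$, whose derivative is $(x-hk-X_y)\theta_\lambda$.

The form is bounded uniformly in $y$, continuous away from $P_y$, and closed off three lines. Since $D$ is convex, it has the required primitive. Explicitly,
\[
S_y(\varphi,x)=\varphi-\Phi(y)-y+\int_0^x\frac{s^y}{f(s^y,\zeta)}(\varphi,\xi)\,d\xi ,
\]
and dominated convergence gives the continuity in $y$.
\end{proof}

\subsection{The Jouguet set}
In the rest of this section $y=0$. We label the points of the curved front by $\zeta$ and define
\[
\J=\{\zeta\in(0,1]:X_0(\zeta,s_J(\zeta))=x_\Phi(\zeta)\}.
\]
This set is closed in $(0,1]$ and contains $1$. Written out, $\zeta\in\J$ means that the trajectory starting at $(\zeta,s_J(\zeta))$ satisfies
\begin{equation}\label{eq:criterion}
\int_\zeta^r|a''(\rho)|\Big(k(\rho,s(\rho))-\frac1{b(\rho)}\Big)d\rho\geq0\quad\text{for all }r\in I,
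\end{equation}
and that, if $1\in I$, the integral up to $1$ is also at least $-\ln\big(b(1)k(1,s(1))\big)$.

\begin{theorem}\label{thm:cone}
Take the characteristics continued from $TA$ and the Jouguet characteristics issued from $\J$, and follow each as long as it stays in the interior of the cone. They cover the interior exactly once and carry the values $s^0$, which define a continuous weak solution of \eqref{eq:lagr} there. On the front $s^0=s_J$ at the points of $\J$ and $s^0<s_J$ at all other points.
\end{theorem}
\begin{proof}
Continuity and the equation were proved in Proposition~\ref{prop:S}. The last assertion follows from \eqref{eq:sy} and parts~2 and~4 of Lemma~\ref{lem:X}.

Let $(\zeta,x)$ be an interior point, let $s=s^0(\zeta,x)$, and take the first candidate equal to $x$. The characteristic $r\mapsto x/E(r)$ stays in the interior up to the corresponding value of $r$. Suppose this candidate is $Z(r)$ with $r<1$. Then $Z'(r)=0$, so $s(r)=s_J(r)$. No later candidate is smaller, so $r\in\J$. In the remaining case $Z_{end}=x$: indeed, if $Z(1)=x$, then $Z'(1)\leq0$, and $Z_{end}\leq Z(1)$ by \eqref{eq:signs}. The characteristic then comes from $TA$. Thus the interior is covered.

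Conversely, let a Jouguet characteristic from $\beta\in\J$ reach $(\zeta,x)$ with state $s$ without leaving the cone. Then $Z(r)\geq x=Z(\beta)$ for $r\leq\beta$. The later candidates are at least $Z(\beta)$, because $\beta\in\J$. So $X_0(\zeta,s)=x$ and $s=s^0(\zeta,x)$. The same holds for a characteristic from $TA$, with $Z_{end}$ in place of $Z(\beta)$. Two of these curves that meet therefore have the same state at the common point, and so they coincide.
\end{proof}

We now compare $\J$ with the local condition of \cite{MR25}. It is $\Lambda<0$, where
\begin{equation}\label{eq:Lambda}
\Lambda(\zeta)=-\F_{\U\U}\F_\zeta+\Big(\F_{\U\zeta}+\frac b\zeta\Big)b\qquad\text{at }s=s_J(\zeta).
\end{equation}
Put $\omega=1/k=\F_\U-a'$. Along a trajectory with $s<1$ we have $\U'=-\F_\zeta/\omega$, and hence
\begin{equation}\label{eq:omega}
\omega'=-a''+\F_{\U\zeta}-\frac{\F_{\U\U}\F_\zeta}{\omega}.
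\end{equation}
Since $b'=-a''-b/\zeta$, we get $(\omega-b)'=\Lambda/b$ where $\omega=b$. As $\omega_s>0$, this means
\begin{equation}\label{eq:signL}
\operatorname{sgn}\Lambda(\zeta)=\operatorname{sgn}\big(R(\zeta,s_J(\zeta))-s_J'(\zeta)\big).
\end{equation}

\begin{theorem}\label{thm:local}
Let $0<\alpha<\beta\leq1$.
\begin{enumerate}
\item If $\beta\in\J$ and $\Lambda\leq0$ on $[\alpha,\beta]$, then $\alpha\in\J$.
\item If $\Lambda\geq0$ and $\Lambda\not\equiv0$ on $[\alpha,\beta]$, then $\alpha\notin\J$.
\item If $\Lambda(\alpha)<0<\Lambda(\beta)$, there is an open interval, disjoint from $\J$, on which $\Lambda<0$. The family formed by the characteristics from $TA$ and the Jouguet characteristics from $\{\Lambda<0\}$ then has intersections inside the cone.
\end{enumerate}
In particular, $\J=(0,1]$ if and only if $\Lambda\leq0$ everywhere.
\end{theorem}
\begin{proof}
Consider the trajectory starting at $(\alpha,s_J(\alpha))$. We compare it with $s_J$ by means of \eqref{eq:signL}.

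1. The trajectory does not rise above $s_J$ on $I\cap[\alpha,\beta]$, so $Z$ does not decrease there. If $\beta\in I$, then $X_0(\beta,s(\beta))=x_\Phi(\beta)$ by monotonicity in $s$. So the later candidates are at least $Z(\beta)$.

2. The trajectory does not fall below $s_J$ on $[\alpha,\beta]$ and does not coincide with it. Hence $Z(\beta)<Z(\alpha)$.

3. Let $\zeta_B=\sup\{\zeta<\beta:\Lambda(\zeta)<0\}$. By part~2, $\zeta_B\notin\J$. As $\J$ is closed, it misses a neighbourhood of $\zeta_B$, and this neighbourhood contains an interval on which $\Lambda<0$.

Take $\zeta_0$ in that interval. Its Jouguet characteristic $\Gamma$ enters the interior of the cone, because on it $s>s_J$ for $\zeta$ slightly below $\zeta_0$. On the other hand, $s^0<s_J$ at its starting point. So the characteristics of Theorem~\ref{thm:cone} through $(\zeta_0,x)$, with $x$ slightly below $x_\Phi(\zeta_0)$, reach the front at values of $\zeta$ slightly below $\zeta_0$. They cross $\Gamma$ on the way, and their states at $\zeta_0$ fill an interval.

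Each of them starts on $TA$ or at a point $r\in\J\setminus\{1\}$, where $\Lambda(r)\leq0$ by part~2. The value at $\zeta_0$ of the trajectory through $(r,s_J(r))$ is a $\mathcal C^1$ function of $r$. By \eqref{eq:signL}, its critical points are the zeros of $\Lambda$. Its critical values form a null set by Sard's lemma. So some of these characteristics start on $TA$ or in $\{\Lambda<0\}$.
\end{proof}

\begin{remark}
If $f_c(s_*,0)<0$, as is used in \cite[Lemma~10]{MR25}, then $\Lambda<0$ near $0$. Part~3 then applies whenever $\Lambda$ changes sign. The step of \cite{MR25} that fails is part~4 of Lemma~11, according to which a characteristic from $TA$ touches the front at the single zero $\zeta_B$ of $\Lambda$. By the proof of part~2, the characteristic tangent to the front at $\zeta_B$ arrives there from outside the cone.
\end{remark}

\begin{corollary}\label{cor:smooth}
If $\Lambda$ has finitely many zeros, then $\J$ is a finite union of intervals and points, and $s^0$ is $\mathcal C^1$ in the interior of the cone off finitely many characteristics.
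\end{corollary}
\begin{proof}
The first claim follows from parts~1 and~2 of Theorem~\ref{thm:local}. Remove the characteristics that start at $A$, at a boundary point of $\J$ or at a zero of $\Lambda$. At each remaining point the minimal candidate is unique. This is clear if the characteristic comes from $TA$. Otherwise it starts at an interior point $r$ of $\J$ with $\Lambda(r)<0$. For $r'$ slightly above $r$, the function $Z$ strictly increases on $[r,r']$, while $s(r')<s_J(r')$ and $r'\in\J$. So all later candidates are at least $Z(r')>Z(r)$. Consequently $X_0$ is $\mathcal C^1$ near such a point, and $\partial_sX_0<0$ because $k_s<0$. The implicit function theorem applies.
\end{proof}

\section{Slug injection solution for an arbitrary initial saturation}\label{sec:global}

\subsection{The solution formula}
Let $f_I=f(s_{init},0)$. The undisturbed reservoir has the potential $u_I=f_It-s_{init}x$, which reaches the value $\Phi(x)$ at the time
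\[
\tau_I(x)=\frac{\Phi(x)+s_{init}x}{f_I},\qquad \tau_I'=G(s_{init},0,\Phi').
\]
Its characteristics can meet the front from ahead only at the points of
\[
Y=\{0\}\cup\{y>0:\hat s(0,\Phi'(y))\leq s_{init}\}.
\]
This is a closed interval with right end $y_I\in[0,\infty]$. If $s_{init}=0$, then $Y=\{0\}$ and we only need $\tau_I(0)=0$.

\begin{theorem}\label{thm:main}
Let $s_{init}\in[0,1]$, and define
\begin{equation}\label{eq:Theta}
\Theta(\varphi,x)=\max_{y\in Y}\big(\tau_I(y)+S_y(\varphi,x)\big),\qquad \tau(x)=\Theta(\Phi(x),x).
\end{equation}
The admissible potential satisfies
\[
u(x,\Theta(\varphi,x))=\varphi\ \text{ on }D,\qquad u(x,t)<\Phi(x)\ \text{ for }t<\tau(x).
\]
Thus the chemical front is the curve $t=\tau(x)$. Almost everywhere behind it $s=s^y$, where $y$ is a maximizer in \eqref{eq:Theta}.

The same holds with $Y$ replaced in \eqref{eq:Theta} by any interval $[0,\bar y]\subset Y$, provided that the resulting $\tau$ satisfies $\tau\geq\tau_I$ on $Y$.
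\end{theorem}
\begin{proof}
In both versions $\tau\geq\tau_I$ on $Y$, and we prove them together. We construct a subsolution and a supersolution that coincide behind the front.

\emph{Step 1: properties of $\Theta$.} Put $t_y=\tau_I(y)+S_y$. For $y\geq x$ we have $t_y=\tau_I(y)+\varphi-\Phi(y)+x-y$. This does not increase with $y\in Y$, since $\tau_I'\leq G(1,0,\Phi')=1+\Phi'$ in the interior of $Y$. So the maximum is attained at some $y\leq x$, and $\Theta(\varphi,0)=\varphi$.

By Proposition~\ref{prop:S}, $\Theta$ is Lipschitz, and almost everywhere $d\Theta=dt_y$ for a maximizer $y$. Along a segment in $D$ of slope $d\varphi/dx=m\geq0$ we have $dt_y/dx=G(s^y,\zeta,m)$. Hence along such segments and along the front, respectively,
\begin{equation}\label{eq:chord}
\frac{d\Theta}{dx}\geq L(\zeta,m)\geq L(0,m),\qquad \tau'\geq L(z,\Phi')\geq\sigma(1).
\end{equation}
In particular $\tau$ has a Lipschitz inverse $\xi$.

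Since $\Theta_\varphi\geq1$, the relation $u^\circ(x,\Theta(\varphi,x))=\varphi$ defines a Lipschitz function $u^\circ$ on $\{t\geq\tau(x)\}$, with $u^\circ(0,t)=t$. Almost everywhere $(-u^\circ_x,u^\circ_t)=(s^y,f(s^y,\zeta))$. Therefore
\begin{equation}\label{eq:bounds}
-u_x^\circ\geq s_R(\zeta),\qquad 0\leq u^\circ_t\leq1.
\end{equation}

\emph{Step 2: a supersolution.} Extend $u^\circ$ to $t\leq\tau(x)$ by
\[
\overline u=\min\big\{\Phi(\xi(t)),\ u_I+(1+a'(0))(x-y_I)^+\big\}.
\]
On the front the second entry is at least $\Phi(x)$. For $x\leq y_I$ this is the inequality $\tau\geq\tau_I$, and beyond $y_I$ the difference does not decrease. So $\overline u$ is Lipschitz. It does not decrease in $t$, and $\overline u(x,0)\geq-s_{init}x$.

Ahead of the front $\overline u<\Phi(x)$, so $\zeta(\overline u,x)=0$. A function touching $\overline u$ from below there has either $q=0$ and $g\geq0$, or $q\leq s_{init}$ and $g=f_I$. In both cases $g\geq f(q,0)$.

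Now let $\chi$ touch from below at $(x_0,\Theta(\varphi_0,x_0))$, and let $y\leq x_0$ be a maximizer at $(\varphi_0,x_0)$. Since $t_y\leq\Theta$, the function $\chi(x,t_y(\varphi,x))-\varphi$ has a local maximum relative to $D$ at this point. At an interior point of $D$ this gives $q=s^y$ and $g=f(s^y,\zeta)$, as required. On the front write $z=z(x_0)$ and $\sigma=\sigma(z)$. There are two cases.

Suppose $y<x_0$. Differentiating along the front and in $\varphi$, we get
\[
q+\sigma=g\,G(s^y,z,\sigma),\qquad g\leq f(s^y,z).
\]
So $q\leq s^y\leq s_J(z)$. If $q>0$, Lemma~\ref{lem:G} gives $G(q,z,\sigma)\geq G(s^y,z,\sigma)$, that is, $f(q,z)\leq g$. If $q\leq0$, then $f(q,z)=0\leq g$, because $\overline u$ does not decrease in $t$.

Suppose $y=x_0$. Then $\tau(x_0)=\tau_I(x_0)$, and $\tau\geq\tau_I$ to the left of $x_0$. By \eqref{eq:chord},
\[
G(s_{init},0,\sigma)=\tau_I'(x_0)\geq L(z,\sigma)>L(0,\sigma).
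\]
Hence $s_{init}>\hat s(0,\sigma)$ and $x_0<y_I$. For $x$ near $x_0$ and $\varphi\leq\Phi(x)$, the time $t=(\varphi+s_{init}x)/f_I$ is at most $\tau(x)$, and $\overline u\leq u_I=\varphi$ at that time. So $\chi\big(x,(\varphi+s_{init}x)/f_I\big)-\varphi$ has a local maximum relative to $\{\varphi\leq\Phi(x)\}$. This gives
\[
q+\sigma=g\,G(s_{init},0,\sigma),\qquad g\geq f_I.
\]
So $q\geq s_{init}$, and Lemma~\ref{lem:G} yields $g\geq f(q,0)\geq f(q,z)$. Thus $\overline u$ is a supersolution.

\emph{Step 3: a subsolution ahead of the front.} The set
\[
K=\{(q,g):s^I(0)\leq q\leq1,\ 0\leq g\leq f(q,0)\}
\]
is compact and convex. Let $H(x,t)=\max_K(gt-qx)$, and extend $u^\circ$ to $t\leq\tau(x)$ by
\[
\underline u(x,t)=\sup_{y\geq0}\big[\Phi(y)-H(y-x,\tau(y)-t)\big].
\]
For $m\geq0$ let $q_m=\hat s(0,m)$ and $g_m=f(q_m,0)$. Then $(q_m,g_m)\in K$ and
\begin{equation}\label{eq:H}
H(1,L(0,m))=g_mL(0,m)-q_m=m.
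\end{equation}

We first check that $\underline u=\Phi(x)$ on the front. The term with $y=x$ equals $\Phi(x)$. For $y<x$ we have $H\geq0$, so the term is smaller. For $y>x$ let $m$ be the slope of the chord of $\Phi$ over $[x,y]$. This chord lies in $D$, so $\tau(y)-\tau(x)\geq(y-x)L(0,m)$ by \eqref{eq:chord}. Then $H\geq(y-x)m=\Phi(y)-\Phi(x)$ by \eqref{eq:H}.

Next we check that $\underline u(x,0)\leq-s_{init}x$. It suffices to find, for each $y$, a pair $(q,g)\in K$ with $q\geq s_{init}$ and $g\tau(y)-qy\geq\Phi(y)$. For $y=0$ take $(1,0)$. For $y>0$ let $m=\Phi(y)/y$. If $q_m\geq s_{init}$, take $(q_m,g_m)$ and use the chord over $[0,y]$. Otherwise take $(s_{init},f_I)\in K$, for which we need $\tau(y)\geq\tau_I(y)$.

This inequality is known for $y\in Y$. If $y\notin Y$, then $m_I=\mu(s_{init},0)$ lies strictly between $m$ and $\Phi'(y)$. So the chord over some interval $[y',y]$, $y'>0$, has slope $m_I$. We have $y'\in Y$, because $\Phi'(y')\leq m_I$. Therefore
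\[
\tau(y)\geq\tau(y')+(y-y')L(0,m_I)\geq\tau_I(y')+(y-y')\frac{s_{init}+m_I}{f_I}=\tau_I(y).
\]

Since $H$ is subadditive, $\underline u(P)-\underline u(P')\leq H(P-P')$ for points $P,P'$ ahead of the front. So $\underline u$ is Lipschitz with $0\leq\underline u_t\leq1$, and every function touching it from above there has $(q,g)\in K$. Also $\underline u\leq\Phi(x)$ there, so $\underline\zeta(\underline u,x)=0$. The subsolution inequality therefore holds ahead of the front.

\emph{Step 4: the subsolution inequality elsewhere.} Let $\chi$ touch $\underline u$ from above at $(x_0,t_0)$, where $t_0=\Theta(\varphi_0,x_0)$, and let $c=\zeta(\varphi_0,x_0)$. We have $g\leq1$, so we may assume $q<1$. Moving to the left and using \eqref{eq:bounds}, we get $q\geq s_R(c)$.

Let $m\geq0$ be such that $(\varphi_0-mh,x_0-h)\in D$ for small $h>0$. By \eqref{eq:chord},
\[
\underline u\big(x_0-h,\ t_0-hL(c,m)\big)\geq\varphi_0-mh-o(h),
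\]
and hence
\begin{equation}\label{eq:behind}
gL(c,m)\leq q+m.
\end{equation}
At an interior point of $D$ every $m\geq0$ is allowed, and the choice $m=\mu(q,c)$ gives $g\leq f(q,c)$.

On the front we must show that $g\leq f(q,0)$. Here \eqref{eq:behind} holds for $0\leq m<\sigma=\sigma(c)$, and by continuity for $m=\sigma$. For $m\geq\sigma$ we have
\[
\underline u\big(x_0-h,\ t_0-hL(0,m)\big)\geq\varphi_0-mh .
\]
Indeed, if this point is ahead of the front, use the term $y=x_0$ and \eqref{eq:H}. If it is not, then $\underline u\geq\Phi(x_0-h)\geq\varphi_0-\sigma h$ there. Hence
\begin{equation}\label{eq:ahead}
gL(0,m)\leq q+m\qquad\text{for }m\geq\sigma.
\end{equation}
If $q\leq s_J(c)$, then \eqref{eq:behind} with $m=\mu(q,c)$ gives $g\leq f(q,c)\leq f(q,0)$. If $q\geq\hat s(0,\sigma)$, then \eqref{eq:ahead} with $m=\mu(q,0)$ gives $g\leq f(q,0)$. If $s_J(c)<q<\hat s(0,\sigma)$, then
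\[
G(q,0,\sigma)\leq G(s_J(c),0,\sigma)\leq L(c,\sigma),
\]
and \eqref{eq:behind} with $m=\sigma$ gives $g\leq f(q,0)$ again.

Thus $\underline u$ is a subsolution. Lemma~\ref{lem:comp} gives $\underline u\leq u\leq\overline u$, which proves the theorem.
\end{proof}

\subsection{Dependence of the Jouguet regime on $s_{init}$}
By the Rankine--Hugoniot condition, a state $s$ behind the front gives $\tau'=G(s,z,\Phi')$. So the Jouguet condition is the equality $\tau'=L(z,\Phi')$.

Theorem~\ref{thm:main} decides this equality at every $x>0$ where $\tau$ is differentiable. Let $y\leq x$ be a maximizer at $P_x$. If $y<x$, then $\tau'=G(s^y,z,\Phi')$, and the condition holds exactly when $X_y(z,s_J(z))=x$. If $y=x$, then $\tau'=G(s_{init},0,\Phi')$.

\begin{corollary}\label{cor:far}
\begin{enumerate}
\item We have $\Theta=S_0$ if and only if $S_0(P_x)\geq\tau_I(x)$ on $Y$. This holds for all $s_{init}\leq\hat s(0,\sigma(1))$. For these data, and in particular for $s_{init}=0$, Theorem~\ref{thm:cone} describes the admissible solution.
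\item If $s_{init}>s_*$, then for all large $x$ we have $\tau=\tau_I$, and the Jouguet condition fails.
\item If $s_{init}\leq s_*$ and $f_c(s_*,0)<0$, then the Jouguet condition holds for all large $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
1. Necessity follows from $\tau\geq\tau_I$ on $Y$. For sufficiency take $\bar y=0$ in Theorem~\ref{thm:main}. If $s_{init}<\hat s(0,\sigma(1))$, then $Y=\{0\}$. In the case of equality $Y=[0,x_A]$, and on this interval $\tau_I'=L(0,\sigma(1))<L(1,\sigma(1))$.

2. Here $Y=[0,\infty)$. For $y<x$, the value of $s^y$ on the front lies between $s_R(z)$ and $s_J(z)$. So as $x\to\infty$, the derivative of $t_y(P_x)$ tends to $L(0,a'(0))$ uniformly in $y<x$. Meanwhile $\tau_I'\to G(s_{init},0,a'(0))>L(0,a'(0))$. Hence there are $x_1$ and $\delta>0$ such that $t_y(P_x)-\tau_I(x)$ has derivative at most $-\delta$ for $x>\max(x_1,y)$. This difference vanishes at $x=y$, and at $x=x_1$ it is bounded uniformly in $y\leq x_1$. So for large $x$ it is negative for all $y<x$. Then $\tau=\tau_I$ and $\tau'>L(z,\Phi')$.

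3. We first show that a bounded interval $[0,\bar y]$ suffices in \eqref{eq:Theta}. If $s_{init}<s_*$, then $Y$ itself is bounded. If $s_{init}=s_*$, consider $L(z,\sigma(z))-G(s_*,0,\sigma(z))$. It vanishes at $z=0$ and has derivative $G_c(s_*,0,a'(0))>0$ there. So $L(z,\Phi')>\tau_I'$ beyond some $\bar y$, and by \eqref{eq:chord} the interval $[0,\bar y]$ is allowed.

Now Lemma~\ref{lem:end}(a) with $r^*=0$ and \eqref{eq:signs} give $X_y(z,s_J(z))=x_\Phi(z)$ for all small $z$ and all $y\leq\bar y$. For large $x$, therefore, every $t_y(P_x)$ has derivative $L(z,\Phi')$, and so has their maximum.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples have $s_{init}=0$ and the quadratic flow function
\[
f(s,c)=\frac{s^2}{s^2+M(c)(1-s)^2},\qquad M>0,\quad M'>0 .
\]
It satisfies (F1)--(F4). In particular, $f_{ss}$ has the sign of $M-(1+M)(3s^2-2s^3)$.

\subsection{One change of sign: a weak polymer}
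Let $M(c)=1+\delta c$ with small $\delta>0$, and let $a$ be smooth, for instance a Langmuir curve. Put $\alpha=|a''(0)|$, so that $b\sim\alpha\zeta/2$ at $0$. Then
\[
\Lambda=b^2/\zeta+\delta\Lambda_1(\zeta,\delta),
\]
where $\Lambda_1$ is smooth and $\Lambda_1(0,0)=-C<0$. Here $C$ is the limit of $\F_{\U\U}\F_\zeta/\delta$ at $\zeta=0$, $s=s_*$. The function $b^2/\zeta$ is positive on $(0,1]$ and has a simple zero at $0$, with slope $\alpha^2/4$. So for small $\delta$ the function $\Lambda$ has exactly one zero $\zeta_B\sim4C\delta/\alpha^2$, where it changes sign from minus to plus. By Theorem~\ref{thm:local} and Corollary~\ref{cor:far},
\[
\J=(0,\zeta_J]\cup\{1\}\quad\text{with}\quad0<\zeta_J<\zeta_B.
\]

\begin{proposition}
As $\delta\to0$, we have $\zeta_J/\zeta_B\to1/2$ and $x_\Phi(\zeta_J)/x_\Phi(\zeta_B)\to4$.
\end{proposition}
\begin{proof}
Put $\zeta=C\delta\eta/\alpha^2$ and $\omega=C\delta\Omega/\alpha$. For bounded $\eta$ and $\Omega$, equation \eqref{eq:omega} and the Jouguet condition become
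\[
\frac{d\Omega}{d\eta}=1+o(1)-\frac{1+o(1)}{\Omega},\qquad \Omega=\frac\eta2(1+o(1)).
\]
Start on the Jouguet curve at $\eta_0$. If $\eta_0<2$, then $\Omega$ decreases to zero on a bounded interval and stays below that curve. So the starting point lies in $\J$ for small $\delta$.

If $\eta_0>2$, the limiting solution satisfies $1<\Omega\leq\eta$ and $(\ln(\Omega-1))'=1/\Omega$. Hence $E\to(\Omega-1)/(\eta_0/2-1)$. Since $x_\Phi\sim2t_{inj}/(\alpha\zeta^2)$, the ratio of the candidate at $\eta$ to the first one tends to
\[
\frac{\eta_0^2}{\eta^2}\cdot\frac{\Omega(\eta)-1}{\eta_0/2-1}.
\]
This is less than $1$ for a large fixed $\eta$, so the starting point is not in $\J$ for small $\delta$. Thus $\zeta_J\sim2C\delta/\alpha^2$.
\end{proof}

\subsection{Infinitely many changes of regime}

\begin{proposition}
There are $\mathcal C^\infty$ functions $f$ and $a$, satisfying {\rm(F1)--(F4)} and {\rm(A)}, for which $\J\cap[1/4,1/2]$ has infinitely many components.
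\end{proposition}
\begin{proof}
Take $a=c-\delta c^2/2$ and $M=e^{h(c)}$. Then $\F$ depends on $\zeta$ only through $h$, and
\[
\Lambda=\delta^2\zeta/4-h'N(\zeta,h),\qquad N=\F_{\U\U}\F_h-b\F_{\U h}\ \text{ at the Jouguet state}.
\]
For $|h|\leq1$ and small $\delta$, the function $N$ is bounded below by a positive constant. Let $l$ be smooth with $-1\leq l(\zeta)<\zeta/4$ on $[0,1]$, and solve
\[
h'=\delta^2(\zeta/4-l)/N(\zeta,h),\qquad h(1)=0 .
\]
For a small $\delta$ that does not depend on $l$, we obtain $|h|\leq1$, $h'>0$ and $\Lambda=\delta^2l$. Moreover, $h$ on $[\zeta,1]$ depends only on $l$ on $[\zeta,1]$.

Choose points $1/4<\zeta_1<\zeta_1'<\zeta_2<\zeta_2'<\dots<1/2$. Take a smooth $l_0$ with values in $[-1,0]$ that is negative at $0$ and at all $\zeta_n$, and vanishes at all $\zeta_n'$. For $l=l_0$, by \eqref{eq:signL}, the trajectory starting at $(\zeta_n,s_J(\zeta_n))$ lies strictly below $s_J$ for $r>\zeta_n$. This property survives changes of $l$ smaller than some $\varepsilon_n>0$ on $[\zeta_n,1]$. Near $\zeta_n$ it follows from $\Lambda<0$, near an end on $s_R$ from the proof of Lemma~\ref{lem:end}, and in between from continuous dependence. By \eqref{eq:signs}, it implies $\zeta_n\in\J$.

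For each $n$, add to $l_0$ a bump supported in $(\zeta_n,\zeta_{n+1})$ and positive at $\zeta_n'$. Take its height below $\min_{j\leq n}\varepsilon_j$, and so small that the sum $l$ is smooth and satisfies $l<\zeta/4$. Then all $\zeta_n$ lie in $\J$. No $\zeta_n'$ does, by part~2 of Theorem~\ref{thm:local}.
\end{proof}

\end{document}
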